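\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\field}{\Bbbk}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title{Standard pairs, volumes, and the integer programming gap}
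\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We control all standard pairs of a toric initial ideal, including the
embedded ones, by volumes. The main theorem is that, for every feasible
right-hand side, an integer program and its linear relaxation differ in
value by at most the normalized volume of the configuration lifted by the
cost vector. The constant is optimal in every dimension. For homogeneous
configurations this says that the secondary polytope bounds the distance
from each fiber to its integer hull. We deduce a mixed volume bound for the
generators of toric ideals and explicit Brian\c{c}on--Skoda exponents for
monomial ideals in semigroup rings. Normality is never assumed.
\end{abstract}

\maketitle

\section{Introduction}

An integer matrix $A$ with columns $a_1,\dots,a_n\in\ZZ^d$ gives a semigroup
ring $\field[\NN A]=\field[x]/I_A$. A generic vector $c\in\RR^n$ selects one
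monomial of $\field[x]$ in each degree $b\in\NN A$, namely the standard
monomial of the initial ideal $\ini_c(I_A)$. Its exponent solves the integer
program
\begin{equation}\label{eqn:IP}
\min\{c\cdot u \mid u\in\NN^n,\ Au=b\}.
\end{equation}
The standard pairs of Sturmfels, Trung and Vogel~\cite{STV} organize these
solutions into finitely many families~\cite{HT}. Matusevich and Yu~\cite{MY}
extended standard pairs to monomial ideals in $\field[\NN A]$ itself. Their
algorithms rest on integer programs, and the chief difficulty in their work
is that $\field[\NN A]$ need not be normal.

The top-dimensional standard pairs of $\ini_c(I_A)$ are well understood:
each simplex of the corresponding regular triangulation carries as many as
its volume. The embedded pairs are harder to control. They describe the
programs for which no Gomory relaxation at a maximal simplex gives the
answer. The purpose of this article is to show that volume constrains these
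pairs too, with no loss depending on $d$ or $n$.

Let $\RR_{\geq0}A$ be strongly convex, let $\ZZ A=\ZZ^d$, and let $c$ be
arbitrary. Write $\vol(A)$ for the normalized volume of
$\conv(0,a_1,\dots,a_n)$, and $W(A,c)$ for that of
$\conv\big(0,(a_1,c_1),\dots,(a_n,c_n)\big)\subset\RR^{d+1}$. Our main result
(Theorem~\ref{thm:gap}) is that, for \emph{every} $b\in\NN A$,
\begin{equation}\label{eqn:main}
\min_{\substack{u\in\NN^n\\ Au=b}} c\cdot u\;-\;
\min_{\substack{x\in\RR_{\geq0}^n\\ Ax=b}} c\cdot x
\;\leq\;\Big(1-\frac1{\vol(A)}\Big)\,W(A,c).
\end{equation}
Equality occurs in every dimension. When $A$ is homogeneous, $W(A,c)$ is the
width of the secondary polytope $\Sigma(A)$ in direction $c$. Thus each
fiber lies in the sum of its integer hull and $\Sigma(A)-\Sigma(A)$, and this
difference body contains every indispensable binomial
(Corollary~\ref{coro:secondary}). The algebraic fact behind~\eqref{eqn:main}
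is that a toric initial ideal contains the product of its minimal primes,
each raised to the volume of its simplex (Theorem~\ref{thm:product}). The
proof is constructive: given one feasible point, we come within $W(A,c)$ of
the optimum in time polynomial in the two volumes and the input length, with
$d$ part of the input (Theorem~\ref{thm:algorithm}).

The supremum over $b$ of the left side of~\eqref{eqn:main} is the
\emph{integer programming gap}. Ho\c{s}ten and Sturmfels~\cite{HS} compute it
from an irreducible decomposition of a monomial ideal. Gomory's
estimate~\cite{Gom} has the same shape as ours, but it uses one basis and
requires $b$ to lie deep inside the cone of that basis. Estimates for all $b$
follow from proximity theorems. These involve $n$ and the largest
subdeterminant~\cite{CGST}, or a factor of order $d^d$ and the largest
entry~\cite{EW}; sharp results for knapsacks are in~\cite{AHO}. The
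bound~\eqref{eqn:main} has no such factor, and it is unchanged by unimodular
row operations or by adding rows of $A$ to $c$. It does not supersede the
subdeterminant bounds, which are better when $A$ is close to unimodular.

Our motivation is the conjecture that a homogeneous toric ideal is generated
in degree at most $\vol(A)$ \cite[Conjecture~4.1]{Stu97}. This is a weak form
of the Eisenbud--Goto conjecture~\cite{EG}, which fails for general
primes~\cite{MP}. For toric ideals it is known in codimension two~\cite{PS},
and in general one has the bound $(n-d)\vol(A)$ \cite[Lemma~4.6]{Stu97}; see
also~\cite{CH}. \emph{We do not prove this conjecture.} We bound the degree of
a minimal generator by a sum of mixed volumes, each at most $\vol(A)$
(Theorem~\ref{thm:generators}). This gives the conjectured bound for a
generator whose two supports have affine hulls meeting in a point, or one of
whose supports is collinear. In the remaining cases we lose a factor of at
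most $\min(n-d,d-1)$.

Two ingredients are borrowed. One is Gomory's pigeonhole argument in the
finite group of a simplex~\cite{Gom}. The other is the generic shift of a
triangulated cone, as used by Beck and Sottile~\cite{BS}. The new step is to
run the pigeonhole argument on all simplices at once, and to use Hall's
marriage theorem to keep the resulting move feasible. The form of
Theorem~\ref{thm:product} was suggested by Chow forms and Chow
ideals~\cite{KSZ,Kol}, and by Vasconcelos' use of the Cayley--Hamilton
theorem~\cite{Vas}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and introduces two running examples.
Section~\ref{sec:gap} proves the results on standard pairs and on the gap.
Section~\ref{sec:applications} applies them to generators of toric ideals and
to monomial ideals in semigroup rings. Section~\ref{sec:algorithm} contains
the algorithm.

\section{Preliminaries}\label{sec:prelim}

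Let $\field$ be any field and $\NN=\{0,1,2,\dots\}$. The \emph{configuration}
$A$ is a list of nonzero vectors $a_1,\dots,a_n\in\ZZ^d$, possibly with
repetitions. We assume that $\ZZ A=\ZZ^d$ and that $C=\RR_{\geq0}A$ contains
no line. The toric ideal is $I_A=\langle x^u-x^v\mid Au=Av\rangle$. We write
$|u|=\sum_iu_i$, and we call $m\in\NN^n$ a \emph{divisor} of $u$ if $m\leq u$
coordinatewise. Volumes in $\RR^k$ are normalized so that a unimodular simplex
has volume one. We call $A$ \emph{homogeneous} if some linear form equals $1$
on every column. In that case $\vol(A)$ is the degree of the projective toric
variety of $A$.

Fix $c\in\RR^n$. For $b\in C$, the \emph{fiber}
$Q_b=\{x\in\RR^n_{\geq0}\mid Ax=b\}$ is a polytope, and we set
$\varphi(b)=\min_{x\in Q_b}c\cdot x$.

Choose a regular triangulation of $C$ refining the subdivision induced by $c$
\cite[Chapter~8]{Stu96}, and let $\Delta$ be its set of maximal simplices.
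We use only the following properties. Each $\sigma\in\Delta$ indexes a basis
$A_\sigma$ of $\RR^d$. The cones $\RR_{\geq0}A_\sigma$ cover $C$ and have
disjoint interiors. If $\eta_\sigma$ is the linear form with
$\eta_\sigma(a_j)=c_j$ for $j\in\sigma$, then the \emph{reduced costs}
\[
r_{\sigma,i}=c_i-\eta_\sigma(a_i)\qquad(1\leq i\leq n)
\]
are nonnegative. It follows that $\varphi\geq\eta_\sigma$ on $C$, with equality
on $\RR_{\geq0}A_\sigma$.

Put $\vol(\sigma)=|\det A_\sigma|$. For $\Omega\subseteq\Delta$ put
$\vol(\Omega)=\sum_{\sigma\in\Omega}\vol(\sigma)$, and let $V=\vol(\Delta)$.
Then $V\leq\vol(A)$, with equality if $A$ is homogeneous. For a face $\tau$,
let $\st(\tau)=\{\sigma\in\Delta\mid\sigma\supseteq\tau\}$.

\begin{definition}\label{def:gap}
The \emph{gap} of $u\in\NN^n$ is
\begin{equation}\label{eqn:gapmin}
\gap(u)=c\cdot u-\varphi(Au)=\min_{\sigma\in\Delta}\sum_{i=1}^n r_{\sigma,i}u_i.
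\end{equation}
A vector $m\in\NN^n$ is \emph{reducible} if there is $w\in\NN^n$ with $Aw=Am$
and $c\cdot w<c\cdot m$.
\end{definition}

If $u$ has a reducible divisor $m$, then $u-m+w$ is feasible and cheaper than
$u$. So a solution of~\eqref{eqn:IP} has no reducible divisor.

We call $c$ \emph{generic} if $\ini_c(I_A)$ is a monomial ideal and
$r_{\sigma,i}>0$ whenever $i\notin\sigma$. Every term order has the same
initial ideal as some generic $c$. For such $c$, the monomials in
$\ini_c(I_A)$ are those with reducible exponent. The minimal primes of
$\ini_c(I_A)$ are the ideals $\pp_\sigma=\langle x_i\mid i\notin\sigma\rangle$
for $\sigma\in\Delta$ \cite[Theorem~8.3]{Stu96}. A \emph{standard pair}
$(u,\tau)$ of this ideal is a maximal set of the form $u+\NN^\tau$ consisting
of exponents of standard monomials.

\begin{example}\label{ex:running}\
\begin{enumerate}[leftmargin=*]
\item Let $d\geq2$, and let $m_1,\dots,m_d$ be positive integers with greatest
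common divisor $1$ and sum $N$. Take independent vectors $a_1,\dots,a_d$, set
$a_0=\frac1N\sum m_ia_i$, and identify the lattice they generate with $\ZZ^d$.
Then $I_A=\langle x_0^N-x^m\rangle$. Let $c_0=1$ and $c_i=0$ for $i>0$. The
triangulation has a single simplex, and $V=\vol(A)=W(A,c)=N$.
\item Let $A=\big[\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\big]$
and $c=(2,0,0,1)$. The semigroup is not saturated. The simplices $\{1,2\}$,
$\{2,3\}$, $\{3,4\}$ have volumes $1,2,1$, and
\[
\ini_c(I_A)=\langle x_1x_4,\ x_1^2x_3,\ x_1x_3^2,\ x_2x_4^2\rangle .
\]
The monomial $x_1x_3$ and the face $\{2\}$ form an embedded standard pair.
\end{enumerate}
\end{example}

\section{Exchanges, standard pairs, and the gap}\label{sec:gap}

We first give a condition on $u$ that forces a reducible divisor. We then
show that a vector failing this condition has small gap.

\subsection{An exchange lemma}

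\begin{definition}\label{def:fill}
A vector $u\in\NN^n$ \emph{fills} $\Delta$ if each $\sigma\in\Delta$ can be
given a list of $\vol(\sigma)$ indices $i$, all with $r_{\sigma,i}>0$, so that
each index $i$ occurs at most $u_i$ times in all the lists together.
\end{definition}

For $\Omega\subseteq\Delta$, let $N(\Omega)$ be the set of $i$ with
$r_{\sigma,i}>0$ for some $\sigma\in\Omega$. Apply Hall's marriage theorem to
$\vol(\sigma)$ copies of each $\sigma$ and $u_i$ copies of each $i$. It shows
that $u$ fails to fill $\Delta$ if and only if
\begin{equation}\label{eqn:Hall}
\sum_{i\in N(\Omega)}u_i\;\leq\;\vol(\Omega)-1
\qquad\text{for some nonempty }\Omega\subseteq\Delta .
\end{equation}

\begin{proposition}\label{prop:exchange}
If $u$ fills $\Delta$, then $u$ has a reducible divisor $m$ with $|m|\leq V$.
\end{proposition}

\begin{proof}
Choose $\epsilon\in\RR^d$ such that the coset $\Lambda=\epsilon+\ZZ^d$ misses
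every hyperplane spanned by columns of $A$. For $\sigma\in\Delta$, let
\[
Y_\sigma=\Lambda\cap\{A_\sigma\beta\mid\beta\in(0,1)^\sigma\}.
\]
The half-open parallelepiped is a fundamental domain for $\ZZ A_\sigma$, and
$\Lambda$ misses its boundary. Hence $|Y_\sigma|=\vol(\sigma)$. The sets
$Y_\sigma$ are disjoint, so their union $Y$ has $V$ elements.

Each $z\in\Lambda\cap C$ is interior to exactly one cone
$\RR_{\geq0}A_\sigma$. Taking integer parts of its coordinates in that basis,
we obtain $y'\in Y_\sigma$ and $w\in\NN^n$ supported on $\sigma$ with
\begin{equation}\label{eqn:normalform}
z=y'+Aw,\qquad\varphi(z)=\varphi(y')+c\cdot w .
\end{equation}
The second equality holds because $\varphi=\eta_\sigma$ on this cone.

We claim that if $y\in Y_\sigma$ and $r_{\sigma,i}>0$, then
\begin{equation}\label{eqn:strict}
\varphi(y+a_i)<\varphi(y)+c_i .
\end{equation}
Write $y=A_\sigma\beta$ and $a_i=A_\sigma\gamma$. All entries of $\beta$ are
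positive. So for small $t>0$ the expression
$y+a_i=A_\sigma(\beta+t\gamma)+(1-t)a_i$ has nonnegative coefficients. Its cost
is $\eta_\sigma(y)+t\eta_\sigma(a_i)+(1-t)c_i=\varphi(y)+c_i-tr_{\sigma,i}$,
which proves the claim.

Now distribute the list of $\sigma$ among the points of $Y_\sigma$, so that
each $y\in Y$ receives one index $i(y)$. Applying~\eqref{eqn:normalform} to
$z=y+a_{i(y)}$ gives $f(y)\in Y$ and $w(y)\in\NN^n$ with
\[
y+a_{i(y)}=f(y)+Aw(y),\qquad
\varphi(f(y))+c\cdot w(y)<\varphi(y)+c_{i(y)} .
\]
The map $f\colon Y\to Y$ has a cycle $Z$. Put $m=\sum_{y\in Z}e_{i(y)}$ and
$w=\sum_{y\in Z}w(y)$. When the two relations are summed over $Z$, the points
of $Z$ and their values under $\varphi$ cancel. We are left with $Am=Aw$ and
$c\cdot w<c\cdot m$. The points of $Z$ are distinct, so $|m|\leq V$, and
$m\leq u$ by Definition~\ref{def:fill}.
\end{proof}

\subsection{Standard pairs}

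\begin{theorem}\label{thm:product}
Let $c$ be generic. Then
\[
\prod_{\sigma\in\Delta}\pp_\sigma^{\,\vol(\sigma)}\ \subseteq\ \ini_c(I_A).
\]
In particular, the $V$th power of the radical of $\ini_c(I_A)$ lies in
$\ini_c(I_A)$. Moreover, for each standard pair $(u,\tau)$ of $\ini_c(I_A)$
there is a face $\tau'\supseteq\tau$ of the triangulation with
\[
\sum_{i\notin\tau'}u_i<\vol(\st(\tau')) .
\]
\end{theorem}

\begin{proof}
The exponent of a monomial in the product fills $\Delta$, so it is reducible
by Proposition~\ref{prop:exchange}. The radical lies in every $\pp_\sigma$,
which gives the second assertion.

For the last one, let $u'=u+V\sum_{j\in\tau}e_j$. The monomial $x^{u'}$ is
standard, so $u'$ satisfies~\eqref{eqn:Hall} for some $\Omega$. Put
$\tau'=\bigcap_{\sigma\in\Omega}\sigma$. Then $N(\Omega)$ is the complement of
$\tau'$, and $\Omega\subseteq\st(\tau')$. No $j\in\tau$ lies in $N(\Omega)$,
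because $u'_j\geq V$. Hence $\tau\subseteq\tau'$, and the inequality follows.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex:running}]
In the first example the product is $\langle x_0^N\rangle$, which is the whole
initial ideal. In the second it is
$\langle x_3,x_4\rangle\langle x_1,x_4\rangle^2\langle x_1,x_2\rangle$. The
embedded pair has degree $2$, and the star of $\{2\}$ has volume $3$.
\end{example}

\subsection{The integer programming gap}

Abbreviate $W=W(A,c)$, and set
\[
W_i=\sum_{\sigma\in\Delta}\vol(\sigma)\,r_{\sigma,i},\qquad
W'=\max_{1\leq i\leq n}W_i .
\]

\begin{lemma}\label{lemma:pyramids}
We have $W'\leq W$.
\end{lemma}

\begin{proof}
Write $\tilde a_j=(a_j,c_j)$ and fix $i$. For each $\sigma$ with
$r_{\sigma,i}>0$, let $S_\sigma$ be the convex hull of $0$, $\tilde a_i$, and
the $\tilde a_j$ with $j\in\sigma$. Subtracting $\eta_\sigma$ from the last
coordinate shows that $S_\sigma$ has volume $\vol(\sigma)r_{\sigma,i}$. These
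simplices lie in the polytope defining $W$, so it suffices to show that their
interiors are disjoint.

A point interior to both $S_\sigma$ and $S_{\sigma'}$ can be written as
$z+t\tilde a_i=z'+t'\tilde a_i$. Here $z$ and $z'$ are positive combinations of
the lifted columns of $\sigma$ and $\sigma'$ respectively, and we may assume
$t\leq t'$. The linear form $\rho(x,h)=h-\eta_\sigma(x)$ is nonnegative on every
$\tilde a_j$ and vanishes on $z$. Therefore
\[
0=\rho(z)=\rho(z')+(t'-t)r_{\sigma,i}\geq(t'-t)r_{\sigma,i}.
\]
Thus $t=t'$ and $z=z'$. The projection of this point to $\RR^d$ is interior to
the cones of both $\sigma$ and $\sigma'$, so $\sigma=\sigma'$.
\end{proof}

Multiplying~\eqref{eqn:gapmin} by $\vol(\sigma)$ and summing over any
$\Omega\subseteq\Delta$ gives
\begin{equation}\label{eqn:average}
\vol(\Omega)\gap(u)\;\leq\;\sum_{i\in N(\Omega)}u_i
\sum_{\sigma\in\Omega}\vol(\sigma)r_{\sigma,i}\;\leq\;W'\sum_{i\in N(\Omega)}u_i .
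\end{equation}
We can now prove the main result.

\begin{theorem}\label{thm:gap}
Let $c\in\RR^n$ be arbitrary, and let $u\in\NN^n$.
\begin{enumerate}[leftmargin=*]
\item If $u$ does not fill $\Delta$, then
$\gap(u)\leq(1-1/V)W'\leq(1-1/V)W$. This applies whenever $u$ has no
reducible divisor $m$ with $|m|\leq V$. In particular, \eqref{eqn:main} holds
for every $b\in\NN A$.
\item If no proper divisor of $u$ is reducible, then $\gap(u)\leq W$. In
particular, for generic $c$, every element $x^u-x^v$ of the reduced Gr\"obner
basis of $I_A$ satisfies $|c\cdot(u-v)|\leq W$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $\Omega$ as in~\eqref{eqn:Hall}. By~\eqref{eqn:average},
\[
\gap(u)\leq\Big(1-\frac1{\vol(\Omega)}\Big)W'\leq\Big(1-\frac1V\Big)W' .
\]
The remaining assertions follow from Lemma~\ref{lemma:pyramids},
Proposition~\ref{prop:exchange}, and $V\leq\vol(A)$.

For (2), suppose first that $|u|>V$. Then every divisor $m$ with $|m|\leq V$ is
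proper, so (1) applies. If $|u|\leq V$, then~\eqref{eqn:average} with
$\Omega=\Delta$ gives $\gap(u)\leq W'\leq W$. Finally, the leading monomial
$x^u$ of a reduced Gr\"obner basis element has no reducible proper divisor,
and $c\cdot(u-v)\leq c\cdot u-\varphi(Au)=\gap(u)$.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex:running}(1)]
Let $b=(N-1)a_0$. The only lattice point of $Q_b$ is $(N-1)e_0$, which costs
$N-1$, whereas $\varphi(b)=0$. So~\eqref{eqn:main} is an equality. The binomial
$x_0^N-x^m$ attains the bound in Theorem~\ref{thm:gap}(2). For $d=1$, equality
in~\eqref{eqn:main} is given by $A=(1,N)$, $c=(1,0)$ and $b=N-1$.
\end{example}

\subsection{The secondary polytope}

Suppose that $A$ is homogeneous. A triangulation $T$ of $A$ gives the vector
$\phi_T\in\NN^n$ whose $i$th entry is the total volume of the maximal simplices
having $i$ as a vertex. The \emph{secondary polytope} $\Sigma(A)$ is the convex
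hull of these vectors \cite[Chapter~7]{GKZ}. It is also the Chow polytope of the
toric variety~\cite{KSZ}. A binomial $x^u-x^v\in I_A$ is \emph{indispensable} if
$u$ and $v$ have disjoint supports and are the only lattice points of their
fiber.

\begin{corollary}\label{coro:secondary}
If $A$ is homogeneous, then for every $b\in\NN A$,
\[
Q_b\ \subseteq\ \conv(Q_b\cap\ZZ^n)+\big(\Sigma(A)-\Sigma(A)\big).
\]
If $x^u-x^v$ is indispensable, then $u-v\in\Sigma(A)-\Sigma(A)$.
\end{corollary}

\begin{proof}
Let $c_T$ be the function on $\conv(A)$ that is affine on each simplex of $T$
and equals $c_i$ at each vertex $a_i$. Then $c\cdot\phi_T=d!\int c_T$, where a
fundamental cell of the affine lattice has measure one. The smallest and
largest values come from the lower and upper boundaries of
$\conv(\tilde a_1,\dots,\tilde a_n)$. Their difference is the normalized volume
of this polytope. This equals $W(A,c)$, since the origin is at lattice distance
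one from the hyperplane containing it. Hence $c\mapsto W(A,c)$ is the support
function of the symmetric body $\Sigma(A)-\Sigma(A)$. The inclusion now follows
from~\eqref{eqn:main}, applied to every $c$.

Let $x^u-x^v$ be indispensable. If a proper divisor $m$ of $u$ were reducible,
then $u-m+w$ would be a lattice point of the fiber that differs from $u$ and
whose support meets that of $u$. This is impossible. By
Theorem~\ref{thm:gap}(2), $c\cdot(u-v)\leq\gap(u)\leq W(A,c)$ for every $c$.
\end{proof}

\section{Generators and monomial ideals}\label{sec:applications}

Both applications come from Theorem~\ref{thm:gap} with a cost vector that takes
only two values.

\subsection{Generators of toric ideals}

Let $A$ be homogeneous with distinct columns. Let $x^u-x^v\in I_A$ have degree
$D$, and suppose it is a \emph{minimal generator}, meaning that it is not in the
ideal generated by the elements of $I_A$ of smaller degree. The supports of $u$
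and $v$ are then disjoint. Let $P$ and $Q$ be the convex hulls of the columns
indexed by $\supp(u)$ and $\supp(v)$. Let $B$ consist of all these columns, and
let $e=\dim\conv(B)$.

We measure volumes in the lattice generated by $B$, and we put
\[
M_k=\MV(\underbrace{P,\dots,P}_{k},\underbrace{Q,\dots,Q}_{e-k})
\qquad(0\leq k\leq e).
\]
The mixed volume is normalized so that $\MV(K,\dots,K)$ is the normalized volume
of $K$. By monotonicity of mixed volumes~\cite[Section~5.1]{Sch},
\begin{equation}\label{eqn:monotone}
M_k\leq\vol(B)\leq\vol(A).
\end{equation}
To see the second inequality, add the missing columns one at a time. A column
in the current span can only enlarge the polytope and refine the lattice. A
column outside it produces a pyramid of height one.

\begin{theorem}\label{thm:generators}
The degree of the minimal generator $x^u-x^v$ satisfies
\[
D\leq\sum_{k=0}^eM_k
\qquad\text{and}\qquad
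D\leq\max\Big\{\vol(B),\ \sum_{k=0}^eM_k-\max(M_0,M_e)\Big\}.
\]
\end{theorem}

\begin{proof}
We work with the configuration $B$ in the lattice $\ZZ B$. Let $c$ equal $1$ on
$\supp(u)$ and $0$ on $\supp(v)$. Then $\varphi(Bu)=0$, so $\gap(u)=D$. The
lifted columns span the Cayley polytope of $P$ and $Q$, whose slice at height
$t$ is $tP+(1-t)Q$. Therefore
\[
W=(e+1)\int_0^1\sum_{k=0}^e\binom ek t^k(1-t)^{e-k}M_k\,dt=\sum_{k=0}^eM_k .
\]

Suppose that a proper divisor $m$ of $u$ is reducible, and let $u'=u-m+w$. The
monomial $x^{u'}$ shares a variable with $x^u$, because $m\neq u$. It also
shares a variable with $x^v$, because $c\cdot u'<D=|u'|$. So each of
$x^u-x^{u'}$ and $x^{u'}-x^v$ is a variable times an element of $I_A$ of degree
$D-1$. This contradicts minimality. Theorem~\ref{thm:gap}(2) now gives
$D\leq W$.

For the second bound, assume $D>\vol(B)=V$. By symmetry it is enough to show
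that $D\leq W-M_0$, and we may assume that $Q$ has dimension $e$. The function
$\varphi$ vanishes exactly on the cone over $Q$. So the simplices with
$\eta_\sigma=0$ triangulate $Q$ and have total volume $M_0$. Each of them has
$r_{\sigma,i}=1$ for all $i\in\supp(u)$.

By Proposition~\ref{prop:exchange}, $u$ does not fill $\Delta$. Choose $\Omega$
as in~\eqref{eqn:Hall}. It contains none of the simplices just described, since
otherwise the left side of~\eqref{eqn:Hall} would be $D>V$. By
Lemma~\ref{lemma:pyramids}, for $i\in\supp(u)$ we have
\[
\sum_{\sigma\in\Omega}\vol(\sigma)r_{\sigma,i}\leq W_i-M_0\leq W-M_0 .
\]
The first inequality in~\eqref{eqn:average} now gives $D\leq W-M_0$.
\end{proof}

\begin{corollary}\label{coro:kappa}
Let $\kappa=1+\dim(\aff P\cap\aff Q)$. Then $D\leq\kappa\vol(A)$. If $\kappa\geq2$
and $P$ or $Q$ has dimension $e$, then $D\leq(\kappa-1)\vol(A)$. Consequently:
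\begin{enumerate}[leftmargin=*]
\item $D\leq\vol(A)$ if $\kappa=1$, or if $P$ or $Q$ has dimension at most one;
\item $D\leq\min(n-d,d-1)\vol(A)$ in all cases.
\end{enumerate}
\end{corollary}

\begin{proof}
The polytopes $P$ and $Q$ meet, so $\kappa=\dim P+\dim Q-e+1$. The mixed volume
$M_k$ vanishes unless $e-\dim Q\leq k\leq\dim P$, and there are $\kappa$ such
values of $k$. If $P$ or $Q$ has dimension $e$, then $k=e$ or $k=0$ is among
them. The two bounds follow from Theorem~\ref{thm:generators}
and~\eqref{eqn:monotone}.

If $\dim Q\leq1$, then $\kappa\leq2$, and equality forces $\dim P=e$. Together
with the symmetric statement, this gives (1). For (2), note that
$\kappa\leq|B|-(e+1)\leq n-d$. Also $1\leq e\leq d-1$ and $\kappa\leq e+1$, with
equality only if both polytopes have dimension $e$.
\end{proof}

In Example~\ref{ex:running}(1), $P$ is a point and the only nonzero mixed
volume is $M_0=N=D$. So Theorem~\ref{thm:generators} is sharp.

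\subsection{Monomial ideals in semigroup rings}

We return to arbitrary $A$. Let $J=\langle t^{f_1},\dots,t^{f_s}\rangle$ be a
nonzero proper monomial ideal of $\field[\NN A]$, and let $W_J$ be the normalized
volume of
\[
\conv\big(0,(a_1,0),\dots,(a_n,0),(f_1,1),\dots,(f_s,1)\big).
\]
Huneke~\cite{Hun} proved that the powers of an ideal and their integral closures
differ by a shift depending only on the ring. For monomial ideals we obtain
explicit shifts.

\begin{theorem}\label{thm:BS}
For every $k\geq1$,
\[
\overline{J^{\,k+W_J-1}}\subseteq J^k
\qquad\text{and}\qquad
\overline{J^{\,k+d\vol(A)-1}}\subseteq J^k .
\]
If $J$ is principal, then $W_J=\vol(A)$.
\end{theorem}

\begin{proof}
Append $f_1,\dots,f_s$ to $A$. Give these columns cost $-1$ and the original
columns cost $0$. The lifted volume is $W_J\geq1$. The value of the integer
program at $b$ is $-o(b)$, where $o(b)$ is the largest $j$ with $t^b\in J^j$.
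The value of the linear program is $-\lambda(b)$, where $\lambda(b)$ is the
largest $\sum\lambda_j$ with $\lambda_j\geq0$ and $b-\sum\lambda_jf_j\in C$. By
Theorem~\ref{thm:gap},
\begin{equation}\label{eqn:order}
o(b)>\lambda(b)-W_J\qquad(b\in\NN A).
\end{equation}

The integral closure of a monomial ideal is a monomial
ideal~\cite[Section~5.2]{SH}. Suppose $t^b\in\overline{J^N}$. The homogeneous
part of an equation of integral dependence shows that $t^{ib}\in J^{iN}$ for
some $i\geq1$. Hence $\lambda(b)\geq N$, and~\eqref{eqn:order} gives the first
containment. If $s=1$, the lifted polytope is a pyramid of height one over
$\conv(0,A)$, so $W_J=\vol(A)$.

For the second containment, let $N=k+d\vol(A)-1$. Choose a basic optimal
solution of the linear program, so that at most $d$ of the $\lambda_j$ are
nonzero. Set
\[
\mu_j=\max\{0,\lfloor\lambda_j\rfloor-\vol(A)+1\},
\qquad\text{so that}\qquad\lambda_j-\vol(A)<\mu_j\leq\lambda_j .
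\]
Applying~\eqref{eqn:order} to $\langle t^{f_1}\rangle$ gives
$b'=b-\mu_1f_1\in\NN A$. Since $\mu_1\leq\lambda_1$, we still have
$b'-\sum_{j\geq2}\lambda_jf_j\in C$. Repeating the argument gives
$b-\sum\mu_jf_j\in\NN A$. Finally, $\sum\mu_j>N-d\vol(A)=k-1$, so $t^b\in J^k$.
\end{proof}

\begin{remark}
Taking $k=1$ locates the standard pairs of $J$ in the sense of~\cite{MY}. All
of them avoid the Newton polyhedron of $J$ dilated by $\min(W_J,d\vol(A))$,
however many holes $\NN A$ has.
\end{remark}

\section{An algorithm for closing the gap}\label{sec:algorithm}

The proof of Proposition~\ref{prop:exchange} uses only linear algebra and one
matching problem. We now turn it into an algorithm whose running time does not
depend exponentially on $d$ except through the volumes. Let $c\in\ZZ^n$, so that
$W'$ is an integer. If $W'=0$, then every feasible point is optimal, so we assume
$W'>0$.

\begin{theorem}\label{thm:algorithm}
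Given $A$, $c$ and $u\in\NN^n$, the following procedure returns a lattice point
of the same fiber that costs no more than $u$ and has gap less than $W$. It runs
in time polynomial in $\vol(A)$, $W$, and the binary length of the input.
\begin{enumerate}[leftmargin=*]
\item Compute $\Delta$, the reduced costs, and $W'$.
\item If $\gap(u)<W'$, return $u$.
\item Put $K=\max\{1,\lfloor\gap(u)/((n+1)W')\rfloor\}$ and
$z=\lfloor u/K\rfloor$, rounding each coordinate.
\item Use Proposition~\ref{prop:exchange} to find $m\leq z$ and $w\in\NN^n$ with
$Aw=Am$ and $c\cdot w<c\cdot m$.
\item Replace $u$ by $u+K(w-m)$ and go to \textup{(2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $z$ fills $\Delta$. By Theorem~\ref{thm:gap}(1), it is enough
to show that $\gap(z)\geq W'$. This is clear if $K=1$. Otherwise, choose $\sigma$
attaining the minimum in~\eqref{eqn:gapmin} for $z$. We have $u_i\leq K(z_i+1)$
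and $r_{\sigma,i}\leq W'$, so
\[
K(n+1)W'\leq\gap(u)\leq\sum_ir_{\sigma,i}u_i\leq K\big(\gap(z)+nW'\big).
\]
Thus $\gap(z)\geq W'$, and step (4) is valid. Since $Km\leq u$, step (5) stays in
the fiber.

As $c$ is integral, step (5) lowers the gap by at least $K$, and
$K\geq\gap(u)/(2(n+1)W')$. Hence there are $O(nW'\log(2+\gap(u)))$ rounds. All
iterates lie in one fiber, so their binary lengths are polynomially bounded.

It remains to bound the cost of steps (1) and (4). Perturb $c$
lexicographically. The simplices of $\Delta$ are then the dual feasible bases.
There are at most $V$ of them, and their adjacency graph is connected. One is
found by linear programming, and the others by pivoting.

In step (4), the lists of Definition~\ref{def:fill} come from one maximum flow
computation. Let $H\geq1$ be an integer Hadamard bound for the
$(d-1)\times(d-1)$ minors of $A$, and take $\epsilon=(\delta,\dots,\delta^d)$
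with $\delta=1/(2H+1)$. Every nonzero integer vector $h$ with entries at most
$H$ in absolute value satisfies $0<|h\cdot\epsilon|<1$, so this $\epsilon$ has
the required property.

A first point of $Y$ is obtained by taking fractional parts of the coordinates
of $\epsilon$ in any basis from $\Delta$. We then follow the map $f$. Each newly
visited point of $Y_\sigma$ receives an unused entry from the list of $\sigma$.
A point repeats after at most $V$ steps, and each step solves at most $V$ linear
systems.
\end{proof}

The procedure needs a feasible starting point, and so it does not decide
membership in $\NN A$. We do not know whether membership can also be decided in
time polynomial in $\vol(A)$ and the input length. Nor do we know how to remove
the factor $\kappa$ from Corollary~\ref{coro:kappa}, which is what separates it
from the conjecture in~\cite{Stu97}.

\end{document}
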